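\documentclass[letterpaper, DIV=11]{scrartcl}

\usepackage{amssymb, amsthm, mathtools}
\usepackage[square,sort,comma,numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\tr}{{\operatorname{Tr}\,}}

\begin{document}
\title{\raggedright A Short Proof of Goldschmidt's Formula\\ for the Quantum Random Energy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
We give a short proof of Goldschmidt's formula for the free energy of the quantum random energy model, a theorem of Manai and Warzel. The transversal field $T$ and the random potential $U$ both have norm of order $N$, but the Cauchy--Schwarz inequality shows that their product has norm only $O(N^{3/2})$. By an elementary trace inequality for such nearly orthogonal matrices, the two partition functions add, up to a subexponential factor. No energy cut-off, cluster analysis or decomposition of the configuration space is needed.
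\bigskip

\section{Introduction}

The quantum random energy model (QREM) is a mean-field spin glass in a transversal field whose phase diagram can be computed exactly \cite{Gold90,MW20}. This has made it a reference model for quantum annealing \cite{JKKM08}, many-body localization \cite{LPS14} and slow thermalization \cite{DPM26}.

Its classical part is Derrida's random energy model (REM) \cite{Der81}, which assigns to each configuration $\sigma$ in the hypercube $\mathcal{Q}_N := \{-1,1\}^N$ the energy
$$ U(\sigma) := \sqrt{N}\, g(\sigma), $$
where the $g(\sigma)$ are independent standard Gaussian variables. We regard $U$ as a diagonal matrix on $\ell^2(\mathcal{Q}_N)$. Let $F_j\sigma$ denote $\sigma$ with its $j$th spin reversed. The QREM at field strength $\Gamma \geq 0$ is the Hermitian matrix
\begin{equation}\label{eq:Ham}
H := \Gamma\, T + U, \qquad (T\psi)(\sigma) := -\sum_{j=1}^N \psi(F_j\sigma).
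\end{equation}
Throughout, $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices.

\subsection{Main result}

At inverse temperature $\beta \geq 0$, the partition function and the pressure are
$$ Z(\beta,\Gamma) := 2^{-N}\, \tr e^{-\beta H}, \qquad p_N(\beta,\Gamma) := N^{-1} \ln Z(\beta,\Gamma). $$
Each term in \eqref{eq:Ham} is well understood on its own. For the REM, it is classical \cite{Der81,OP84}, \cite[Ch.~9]{Bov06} that for each $\beta \geq 0$ almost surely
\begin{equation}\label{eq:REM}
\lim_{N\to\infty} p_N(\beta,0) = p^{\mathrm{REM}}(\beta) :=
\begin{cases} \frac12 \beta^2 & \text{if } \beta \leq \beta_c, \\[.5ex] \beta\beta_c - \frac12 \beta_c^2 & \text{if } \beta > \beta_c, \end{cases}
\qquad \beta_c := \sqrt{2\ln 2}.
\end{equation}
As in \cite{MW20}, we take \eqref{eq:REM} as known. It is the only fact about spin glasses that we use.

The field is diagonal in the orthonormal basis $\chi_S(\sigma) := 2^{-N/2}\prod_{j\in S}\sigma_j$, $S \subset \{1,\dots,N\}$, where $T\chi_S = (2|S|-N)\chi_S$. Hence
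\begin{equation}\label{eq:PAR}
2^{-N}\, \tr e^{-\beta\Gamma T} = \cosh(\beta\Gamma)^N,
\end{equation}
and the paramagnet has pressure $p^{\mathrm{PAR}}(\beta\Gamma) := \ln\cosh(\beta\Gamma)$.

Goldschmidt \cite{Gold90} found by a replica calculation that the QREM selects the larger of these two pressures. Manai and Warzel gave the first proof.

\begin{theorem}[\cite{MW20}]\label{thm:main}
Let $\beta,\Gamma \geq 0$. Then, almost surely,
$$ \lim_{N\to\infty} p_N(\beta,\Gamma) = \max\left\{ p^{\mathrm{REM}}(\beta),\, p^{\mathrm{PAR}}(\beta\Gamma) \right\}. $$
\end{theorem}

Our contribution is the proof in Section~\ref{sec:proof}. It relates to earlier work as follows.
\begin{enumerate}
\item The lower bound is the easy half. We use the argument of \cite[Lemma~2.1]{MW20}, phrased with Jensen's inequality in place of the Gibbs variational principle.

\item For the upper bound, \cite{MW20} fixes $\varepsilon>0$, groups the sites with $U(\sigma) \leq -\varepsilon N$ into clusters, and bounds the cluster sizes by a percolation estimate. The edges touching the clusters are removed by means of a norm bound and the Golden--Thompson inequality. The rest of the cube is compared with the paramagnet using positivity of the semigroup, and finally $\varepsilon \downarrow 0$. The extensions in \cite{MW21,MW22,KMW25} follow this scheme as well.

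We replace all of these steps by the two inequalities
$$ \|TU\| \leq \sqrt{6}\, N^{3/2}, \qquad Z(\beta,\Gamma) \leq e^{\beta\sqrt{\Gamma\|TU\|}} \left( Z(\beta,0) + \cosh(\beta\Gamma)^N + 2 \right). $$
The first holds with overwhelming probability. It is a cut-off-free expression of the insight of \cite{MW20} that the field acts only weakly on deep sites. The second holds for every real potential $U$.

\item The block-matrix argument behind the second inequality is known in operator theory. For $A,B \geq 0$ it gives $\|A+B\| \leq \max\{\|A\|,\|B\|\} + \|A^{1/2}B^{1/2}\|$, which is Kittaneh's refinement \cite{Kit97,Kit02} of an inequality of Davidson and Power \cite{DP86}. Lemma~\ref{lem:trace} is a variant for the trace of the exponential, and we prove it in full. We are not aware of an earlier use of this device for the QREM.
\end{enumerate}

\subsection{Comments and open problems}

\begin{enumerate}
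\item The bounds \eqref{eq:lower} and \eqref{eq:upper} below are deterministic. The mean $\overline U$ appearing in \eqref{eq:lower} satisfies $N|\overline U| = |\langle \chi_\emptyset | TU | \chi_\emptyset\rangle| \leq \|TU\|$. Thus, for any sequence of real potentials, random or not, the single condition $\|TU\| = o(N^2)$ implies
\begin{equation}\label{eq:compare}
p_N(\beta,\Gamma) - \max\left\{ p_N(\beta,0),\, p^{\mathrm{PAR}}(\beta\Gamma) \right\} \to 0 \qquad \text{for all } \beta,\Gamma \geq 0.
\end{equation}

\item For the QREM, our proof gives the rate $O(N^{-1/4})$ in \eqref{eq:compare}. This is not optimal: the much finer spectral analysis in \cite{MW23} determines the next order of the free energy.

\item Lemma~\ref{lem:norm} uses the independence of the energies around a site. Its proof does not apply to the $p$-spin potentials $U_p$, whose limit $p\to\infty$ is treated in \cite{MW21,KMW25}. A direct proof that $\limsup_{N} N^{-2}\|TU_p\|$ vanishes as $p\to\infty$ would reduce that limit to its classical counterpart. We do not pursue this here.
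\end{enumerate}

\section{Proof}\label{sec:proof}

We compare $p_N(\beta,\Gamma)$ with the two unperturbed pressures at finite $N$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} and Corollary~\ref{cor:upper} show that \eqref{eq:compare} holds almost surely. Now insert \eqref{eq:REM}.
\end{proof}

\subsection{Lower bound}

Each of the matrices $T$ and $U$ has a constant diagonal in the eigenbasis of the other.

\begin{lemma}\label{lem:lower}
Let $\overline U := 2^{-N}\sum_\sigma U(\sigma)$. For all $\beta,\Gamma\geq 0$ and all $N$,
\begin{equation}\label{eq:lower}
p_N(\beta,\Gamma) \geq \max\left\{ p_N(\beta,0),\; p^{\mathrm{PAR}}(\beta\Gamma) - \beta\, \overline U/N \right\}.
\end{equation}
Moreover, $\overline U \to 0$ almost surely as $N\to\infty$.
\end{lemma}

\begin{proof}
By the spectral theorem and Jensen's inequality, $\tr e^{-\beta H} \geq \sum_k e^{-\beta\langle\varphi_k|H|\varphi_k\rangle}$ for every orthonormal basis $(\varphi_k)$. In the standard basis, $\langle\sigma|H|\sigma\rangle = U(\sigma)$, so $Z(\beta,\Gamma) \geq Z(\beta,0)$. In the basis $(\chi_S)$ we have $\langle\chi_S|H|\chi_S\rangle = \Gamma(2|S|-N) + \overline U$, since $\chi_S(\sigma)^2 = 2^{-N}$. This gives $Z(\beta,\Gamma) \geq e^{-\beta \overline U}\cosh(\beta\Gamma)^N$. The last claim holds because $\mathbb{E}[\overline U^{\,2}] = N2^{-N}$ is summable in $N$.
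\end{proof}

\subsection{Upper bound}

A single energy can be of order $N$. The root mean square of the energies over the neighbors of a site, however, is $O(\sqrt N)$ uniformly in the site, and this is all that the product $TU$ sees.

\begin{lemma}\label{lem:norm}
With probability at least $1-(2/e)^{3N/2}$, one has $\|TU\| \leq \sqrt 6\, N^{3/2}$.
\end{lemma}

\begin{proof}
For each $\sigma$, the $N$ variables $g(F_j\sigma)$ are independent, and $\mathbb{E}[e^{g(F_j\sigma)^2/4}] = \sqrt2$. The union bound and Markov's inequality therefore give
$$ \mathbb{P}\Big( \max_{\sigma} \sum_{j=1}^N g(F_j\sigma)^2 > 6N \Big) \leq 2^N\, 2^{N/2}\, e^{-3N/2} = (2/e)^{3N/2}. $$
Outside this event, $\sum_j U(F_j\sigma)^2 \leq 6N^2$ for all $\sigma$. By the Cauchy--Schwarz inequality, every $\psi\in\ell^2(\mathcal{Q}_N)$ then satisfies
\[ \|TU\psi\|^2 = \sum_\sigma \Big| \sum_{j=1}^N U(F_j\sigma)\,\psi(F_j\sigma) \Big|^2 \leq 6N^2 \sum_{j=1}^N \sum_\sigma |\psi(F_j\sigma)|^2 = 6N^3\, \|\psi\|^2. \qedhere \]
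\end{proof}

If two Hermitian matrices satisfy $AB=0$, then $\tr e^{A+B} \leq \tr e^A + \tr e^B$. The next lemma is a stable form of this fact.

\begin{lemma}\label{lem:trace}
For any Hermitian $d\times d$ matrices $A$ and $B$,
\begin{equation}\label{eq:trace}
\tr e^{A+B} \leq e^{\sqrt{\|AB\|}} \left( \tr e^A + \tr e^B + 2d \right).
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the spectral projections of $A$ and $B$ for $(0,\infty)$, and let $a := (PA)^{1/2}$ and $b := (BQ)^{1/2}$ be the square roots of the positive parts. The $d\times 2d$ matrix $X := \begin{pmatrix} a & b \end{pmatrix}$ satisfies
$$ A+B \leq a^2+b^2 = XX^*, \qquad X^*X = \begin{pmatrix} a^2 & ab \\ ba & b^2 \end{pmatrix} \leq \begin{pmatrix} a^2 & 0 \\ 0 & b^2 \end{pmatrix} + \|ab\|, $$
since the off-diagonal part of $X^*X$ has norm $\|ab\|$. The eigenvalues of $X^*X$ are those of $XX^*$ together with $d$ zeros. Moreover, $M\mapsto \tr e^M$ is monotone on Hermitian matrices by the min-max principle. Hence
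$$ \tr e^{A+B} \leq \tr e^{XX^*} \leq \tr e^{X^*X} \leq e^{\|ab\|} \big( \tr e^{a^2} + \tr e^{b^2} \big). $$
As $e^{\max\{x,0\}} \leq e^x+1$, the last bracket is at most $\tr e^A + \tr e^B + 2d$. Finally, $\|ab\|^2$ is an eigenvalue of $(ab)^*(ab) = b\,(a^2b)$, and hence of $(a^2b)\,b = PABQ$. Therefore $\|ab\|^2 \leq \|PABQ\| \leq \|AB\|$.
\end{proof}

Combining the two lemmas finishes the argument.

\begin{corollary}\label{cor:upper}
For all $\beta,\Gamma\geq0$ and all $N$,
\begin{equation}\label{eq:upper}
p_N(\beta,\Gamma) \leq \max\left\{ p_N(\beta,0),\, p^{\mathrm{PAR}}(\beta\Gamma) \right\} + \frac{\beta\sqrt{\Gamma\,\|TU\|} + \ln 4}{N}.
\end{equation}
Almost surely, the last term is $O(N^{-1/4})$ as $N\to\infty$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:trace} with $A=-\beta\Gamma T$, $B=-\beta U$ and $d=2^N$, together with \eqref{eq:PAR}, yields
$$ Z(\beta,\Gamma) \leq e^{\beta\sqrt{\Gamma\|TU\|}} \left( \cosh(\beta\Gamma)^N + Z(\beta,0) + 2 \right). $$
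Since $\cosh \geq 1$, the bracket is at most $4\max\{Z(\beta,0), \cosh(\beta\Gamma)^N\}$, which proves \eqref{eq:upper}. By Lemma~\ref{lem:norm} and the Borel--Cantelli lemma, almost surely $\|TU\| \leq \sqrt6\,N^{3/2}$ for all large $N$.
\end{proof}

\end{document}
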